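\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\,{\rm d}v_g}
\newcommand{\dz}{\,{\rm d}\zeta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
\large\textbf{\textsc{A Gidas--Ni--Nirenberg theorem on the Hadamard manifolds $SL(3,\R)/SO(3)$ and $SL(3,\C)/SU(3)$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

\noindent{\bf Abstract.} {\footnotesize We prove that on the rank two symmetric spaces $SL(3,\R)/SO(3)$ and $SL(3,\C)/SU(3)$, every positive, decaying, square integrable solution of $-\Delta_gu+\lambda u=f(u)$, with $f''>0$, is invariant under the isotropy group of a point. No minimality, Morse index or smallness condition is imposed. These spaces have no reflections in hypersurfaces. In place of moving planes, we extend the solution to a cooperative system with a matrix-valued unknown. Applications are given to Sobolev extremals, to the sharp existence range for power nonlinearities, and to a Schr\"odinger--Maxwell system.}

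\noindent\hrulefill

\section{Introduction and main results}

\subsection{Motivation}
Standing waves of a nonlinear Schr\"odinger field on a Riemannian manifold $(M,g)$ solve
\begin{equation}\label{field}
-\Delta_gu+\lambda u=f(u)\quad\mbox{in }M.
\end{equation}
Coupling this equation with an electrostatic potential gives a Schr\"odinger--Maxwell system. Farkas and Krist\'aly \cite{FK} studied such systems on homogeneous Hadamard manifolds of dimension $3$, $4$ and $5$. To gain compactness, they worked with functions invariant under a compact group of isometries with a single fixed point. Their three models are the Euclidean spaces, the hyperbolic spaces, and the spaces ${\rm P}(k,\R)_1=SL(k,\R)/SO(k)$ of positive definite matrices of determinant one. The last family has one member in their range of dimensions, the five-dimensional space ${\rm P}(3,\R)_1$.

This approach raises a basic question, already for \eqref{field}: \emph{are any positive solutions lost by imposing the symmetry?} For the first two models none are lost, up to isometries. This is the theorem of Gidas, Ni and Nirenberg \cite{GNN} in $\R^n$; see also Li and Ni \cite{LN}. For hyperbolic spaces we refer to Kumaresan and Prajapat \cite{KP}, Almeida, Damascelli and Ge \cite{ADG}, and Mancini and Sandeep \cite{MS}. These proofs reflect the solution in totally geodesic hypersurfaces. An irreducible symmetric space contains such a hypersurface only if its curvature is constant, see Iwahori \cite{Iw}. Hence the method of moving planes cannot be started on the third model.

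Several symmetry problems without reflections have been solved recently. Kalaj \cite{Ka} showed that geodesic balls are isoperimetric in the non-compact symmetric spaces of rank one, which makes rearrangement available there. On Heisenberg groups, Lv, Tang, Zhang and Zhang \cite{LTZZ} proved the symmetry of ground states for a range of exponents and in high dimensions. Liao and Zhou \cite{LZ} and Xu and Yang \cite{XY} proved the symmetry of singular solutions of the CR Yamabe equation by extending them to the Siegel domain. We know of no theorem of Gidas--Ni--Nirenberg type on an irreducible symmetric space of \emph{higher rank}. There the isotropy group is not transitive on geodesic spheres, and even the invariant solutions are governed by a partial differential equation.

We prove such a theorem here. The results fall into three groups.
\begin{itemize}
\item[A.] \emph{Central symmetry on fibred manifolds.} Suppose that $M$ is fibred by flat planes whose metric varies arbitrarily over the base. Then positive solutions of \eqref{field} are even along the fibres, about a common centre; see Theorem \ref{thA}.
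\item[B.] \emph{Positive definite matrices.} On ${\rm P}(3,\R)_1$ and on its complex analogue, positive solutions of \eqref{field} are invariant under the isotropy group of a point. This is our main result; see Theorem \ref{thB}.
\item[C.] \emph{Power nonlinearities and Schr\"odinger--Maxwell systems.} We deduce the symmetry of all Sobolev extremals, a sharp non-existence theorem, and a symmetry result for a coupled system; see Theorems \ref{thC} and \ref{thD}.
\end{itemize}

The idea of detecting symmetry through a nonlinear extension is taken from \cite{LZ,XY}. Our extension is different, and it is suggested by the dimensional reduction of Parisi and Sourlas \cite{PS}, in which additional variables are cancelled by anticommuting ones. For a fibre with two components, the expansion in the anticommuting variables has three terms: a function $U$, a $2\times2$ matrix $V$ and a function $W$. They satisfy a system which preserves positivity when $f$ is convex. The system assigns a candidate for the centre of symmetry to every point, and an energy inequality shows that this candidate is constant. The proofs use only the three ordinary unknowns.

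\subsection{Statement of main results}
Let $\lambda_1(M)$ be the bottom of the $L^2$-spectrum of $-\Delta_g$. Throughout the paper $\lambda>-\lambda_1(M)$, and we consider classical solutions of
\[
\left\{\begin{array}{l}
-\Delta_gu+\lambda u=f(u),\quad u>0\quad\mbox{in }M,\\
u\in L^2(M),\quad u\to0\ \mbox{ at infinity}.
\end{array}\right.\tag{$\mathcal P$}
\]
The nonlinearity satisfies
\begin{itemize}
\item[$(f)$] $f\in C^1([0,\infty))\cap C^2((0,\infty))$, $f(0)=f'(0)=0$, and $f''>0$ on $(0,\infty)$.
\end{itemize}
This includes $f(s)=s^p$ for every $p>1$, and finite sums of such powers.

\begin{remark}\label{rem1}\rm
(a) If $\lambda>0$, the condition $u\in L^2(M)$ follows from the others. Indeed, $(-\Delta_g+\lambda/2)u\le h$ for some compactly supported $h\ge0$, and the maximum principle gives $u\le(-\Delta_g+\lambda/2)^{-1}h$.

(b) Let $M$ be homogeneous of dimension $n$, and let $f(s)=s^p$ with $1<p<\frac{n+2}{n-2}$. By local elliptic estimates, every non-zero, non-negative weak solution of \eqref{field} in $H^1_g(M)$ solves $(\mathcal P)$.
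\end{remark}

\noindent\textbf{A. Central symmetry on fibred manifolds.}
Let $\F\in\{\R,\C\}$. We use the real inner product $\la z,z'\ra={\rm Re}(z^*z')$ on $\C^2\supset\F^2$. Let $\mathsf H$ be the space of Hermitian $2\times2$ matrices with entries in $\F$. Our geometric hypothesis is

\medskip
\noindent$\boldsymbol{(M_\F)}$ {\it $M=B\times\F^2$ and $g=g_B+\la a(b)^{-1}{\rm d}x,{\rm d}x\ra$, where $(B,g_B)$ is complete, connected and non-compact, and $a:B\to\mathsf H$ is smooth and positive definite.}

\begin{theorem}\label{thA}
Assume $\boldsymbol{(M_\F)}$ and $(f)$. For every solution $u$ of $(\mathcal P)$ there is $x_0\in\F^2$ such that
\[
u(b,x_0+x)=u(b,x_0-x)\quad\mbox{for all }(b,x)\in M.
\]
\end{theorem}

\begin{remark}\rm
The matrices $a(b)$ need not be simultaneously diagonalizable, so in general no reflection of the fibre in a hyperplane is an isometry of $M$. Examples are the groups $\R^2\rtimes_T\R$ with the metric ${\rm d}t^2+|e^{-tT}{\rm d}x|^2$, where $T$ is any real $2\times2$ matrix. Homogeneous Hadamard manifolds are solvable Lie groups with left-invariant metrics \cite{He}, so \emph{all three-dimensional ones} are of this form. For them, Theorem \ref{thA} is a counterpart of the centre of symmetry of constant mean curvature spheres found by Meeks, Mira, P\'erez and Ros \cite{MMPR}.
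\end{remark}

\noindent\textbf{B. Positive definite matrices.}
Let ${\rm P}(3,\F)_1$ be the set of positive definite Hermitian $3\times3$ matrices over $\F$ of determinant one, with the metric $\tr(X^{-1}{\rm d}X\,X^{-1}{\rm d}X)$. It is an irreducible symmetric Hadamard manifold of rank two. Its dimension is $n=5$ for $\F=\R$ and $n=8$ for $\F=\C$. The group $SL(3,\F)$ acts transitively by the isometries $X\mapsto\sigma X\sigma^*$. We write $G_{X_0}$ for the isotropy group of $X_0$; it is conjugate to $SO(3)$ or $SU(3)$, respectively.

\begin{theorem}\label{thB}
Let $M={\rm P}(3,\F)_1$ and assume $(f)$. Every solution $u$ of $(\mathcal P)$ is $G_{X_0}$-invariant for a unique $X_0\in M$. Equivalently, $u(X)$ depends only on the eigenvalues of $X_0^{-1}X$.
\end{theorem}

\begin{remark}\rm
(a) The same proof gives $G_{X_0}$-invariance on ${\rm P}(3,\F)_1\times Y$, for any complete connected manifold $Y$.

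(b) We do not treat ${\rm P}(k,\F)_1$ with $k\ge4$. There the analogous system contains $f'''$, which is negative for every subcritical power. We also make no claim about uniqueness among invariant solutions.
\end{remark}

\noindent\textbf{C. Power nonlinearities and Schr\"odinger--Maxwell systems.}

\begin{theorem}\label{thC}
Let $M={\rm P}(3,\F)_1$, $n=\dim M$ and $f(s)=s^p$.
\begin{itemize}
\item[\rm(i)] If $1<p<\frac{n+2}{n-2}$, then $(\mathcal P)$ has a solution, and every minimizer of
\begin{equation}\label{quot}
\|u\|_{L^{p+1}(M)}^{-2}\int_M(|\nabla_gu|^2+\lambda u^2)\dv,\qquad u\in H^1_g(M)\setminus\{0\},
\end{equation}
is $G_{X_0}$-invariant for some $X_0\in M$.
\item[\rm(ii)] If $p\ge\frac{n+2}{n-2}$ and $\lambda\ge0$, then $(\mathcal P)$ has no solution.
\end{itemize}
\end{theorem}

Finally, for $e,q>0$ we consider the autonomous quadratic case of the system in \cite{FK},
\[
\left\{\begin{array}{ll}
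-\Delta_gu+u+eu\phi=u^2&\mbox{in }M,\\
-\Delta_g\phi+\phi=qu^2&\mbox{in }M.
\end{array}\right.\tag{$\mathcal{SM}$}
\]
By a positive solution we mean a weak solution in $H^1_g(M)\times H^1_g(M)$ with $u>0$.

\begin{theorem}\label{thD}
Let $M={\rm P}(3,\R)_1$.
\begin{itemize}
\item[\rm(i)] If $eq>1/4$, then $(\mathcal{SM})$ has no positive solution.
\item[\rm(ii)] If $eq=1/4$, positive solutions exist, and each is $G_{X_0}$-invariant for some $X_0$.
\item[\rm(iii)] If $eq<1/4$, positive solutions with $2e\phi\le u$ exist, and each of these is $G_{X_0}$-invariant for some $X_0$.
\end{itemize}
\end{theorem}

\section{Preliminaries}

\subsection{Elliptic theory on fibred manifolds}
Assume $\boldsymbol{(M_\F)}$ and let $\nu=\dim_\R\F$. Then $M$ is complete, and
\[
{\rm d}v_g={\rm d}\mu(b)\,{\rm d}x,\qquad \Delta_g=\Delta_\mu+\dive_x(a\nabla_x),
\]
where ${\rm d}\mu=(\det a)^{-\nu/2}{\rm d}v_{g_B}$ and $\Delta_\mu$ is the corresponding weighted Laplacian on $B$.

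On $M'=M\times\C^2$ we use the coordinates $(b,x,\zeta)$, the notation $y=(x,\zeta)$ and the measure ${\rm d}v_g\,{\rm d}\zeta$. The variable $\zeta$ is complex for both choices of $\F$. Put
\[
\cL=-\Delta_g-\dive_\zeta(a\nabla_\zeta)+\lambda,\qquad
|D\varphi|^2=|\nabla_g\varphi|^2+\la a\nabla_\zeta\varphi,\nabla_\zeta\varphi\ra .
\]
The operator $\cL$ acts entrywise on vectors and matrices. Let $(D_i)$ be a local frame with $|D\varphi|^2=\sum_i(D_i\varphi)^2$. For a vector-valued function $c$ and $V\in\mathsf H$ we write $\la VDc,Dc\ra=\sum_i\la VD_ic,D_ic\ra$.

We use two standard facts about functions $v\ge0$ with $\cL v\ge0$.
\begin{itemize}
\item[(S1)] A sequence of such functions which is bounded in $L^1_{\rm loc}$ is bounded in $W^{1,\ell}_{\rm loc}$ for some $\ell>1$. Indeed, the measures $\cL v$ have locally bounded mass.
\item[(S2)] If $O\Subset O'\Subset M'$ are connected open sets and $v$ is defined on $O'$, then
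\[
\inf_Ov\ge\kappa\int_O(v+\cL v).
\]
The constant $\kappa>0$ is independent of $v$, and is unchanged when both sets are translated in $\zeta$. This follows from the weak Harnack inequality \cite[Theorem 8.18]{GT}, after testing $\cL v$ with a cut-off function.
\end{itemize}

Let $\Omega\Subset B$ be a smooth domain and $\Omega'=\Omega\times\F^2\times\C^2$. Since $\lambda>-\lambda_1(M)$, the operator $\cL$ is coercive on $H^1_0(\Omega')$, and $-\Delta_g+\lambda$ is coercive on $H_0^1(\Omega\times\F^2)$. We denote their inverses by $\cG$ and $G_\Omega$.

Let $b_t$ be the diffusion generated by $\Delta_\mu$, and let $\tau$ be its exit time from $\Omega$. Given the path $b_t$, the displacements in $x$ and $\zeta$ are independent centred Gaussian vectors. Each has covariance $2\int_0^ta(b_s)\,{\rm d}s$, which is comparable to $tI$ for $t<\tau$. If $k_t$ denotes their joint density, then
\[
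\cG h(b,y)=\int_0^\infty e^{-\lambda t}\,\mathbb E_b\big[\mathbf 1_{\{t<\tau\}}\,(k_t*h(b_t,\cdot))(y)\big]\,{\rm d}t .
\]
Test functions $\varphi(b)\vartheta(x/R)$ with $R\to\infty$ show that the first Dirichlet eigenvalue of $-\Delta_\mu$ on $\Omega$ is at least $\lambda_1(M)$. Thus $e^{-\lambda t}\,\mathbb P_b(t<\tau)$ decays exponentially in $t$, uniformly in $b$.

Set $[h]_\ell=\sup_{b,x}\|h(b,x,\cdot)\|_{L^\ell(\C^2)}$. We call $h$ \emph{rapidly decaying} if $(1+|y|)^mh$ is bounded for every $m$. The formula for $\cG$ has the following consequences.
\begin{itemize}
\item[(G1)] The operator $\cG$ preserves positivity. By Young's inequality in $\C^2=\R^4$,
\[
[\cG h]_{\ell'}\le C[h]_\ell\quad\mbox{whenever }0\le1/\ell-1/\ell'<1/2 .
\]
Moreover, $|\cG h|\le[h]_\infty\,\cG1$, and $\cG1$ is a continuous function of $b$ vanishing on $\partial\Omega$.
\item[(G2)] If $h$ is rapidly decaying, so are $\cG h$ and $\nabla_y\cG h$, with bounds depending only on those for $h$. Moreover, $\cG h$, $\partial_{y_i}\cG h$ and $y_i\cG h$ belong to $H^1_0(\Omega')$. Indeed, the last two functions are the images under $\cG$ of $\partial_{y_i}h\in H^{-1}$ and of $y_ih-2(a\nabla_y\cG h)_i\in L^2$.
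\end{itemize}

\subsection{The extension framework}
For a $2\times2$ matrix $T$, let $\widehat T=(\tr T)I-T$ be its adjugate. Then $\widehat TT=(\det T)I$ and $\widehat{ST}=\widehat T\widehat S$.

Let $z$ stand for either $x$ or $\zeta$, and let $(e_i)$ be a real orthonormal basis of the space in which $z$ varies. For a matrix field we put $\dive_zT=\sum_i(\partial_{e_i}T)e_i$.

A \emph{triple} is a map $A=(U,V,W)$ with values in $\R\times\mathsf H\times\R$. Its \emph{$z$-defects} are the vector fields
\[
\psi_z=\nabla_zU+2Vz,\qquad \chi_z=\dive_z\widehat V+2Wz .
\]
The model to keep in mind is
\[
e^{-\la T(x-x_0),x-x_0\ra-\la T\zeta,\zeta\ra}\,(1,T,\det T),\qquad T>0.
\]
Its $\zeta$-defects vanish, and its centre is recovered from $V^{-1}\psi_x=2x_0$.

For a smooth real function $F$ and $t\ge0$ we define
\begin{align*}
\mathbb LA&=\big(\cL U-4\tr(aV),\ \cL V-4W\widehat a,\ \cL W\big),\\
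F[A]&=\big(F(U),\ F'(U)V,\ F'(U)W+F''(U)\det V\big),\\
A^{(t)}&=\big(U,\ V+tUI,\ W+t\tr V+t^2U\big).
\end{align*}

\begin{lemma}\label{rules}
Let $(\psi,\chi)$ be the $z$-defects of $A$.
\begin{itemize}
\item[\rm(i)] The $z$-defects of $\mathbb LA$ are $(\cL\psi-4\widehat a\chi,\ \cL\chi)$.
\item[\rm(ii)] The $z$-defects of $F[A]$ are $(F'(U)\psi,\ F'(U)\chi+F''(U)\widehat V\psi)$.
\item[\rm(iii)] If a real function $\gamma$ satisfies $\nabla_z\gamma=-2t\gamma z$, the $z$-defects of $\gamma A^{(t)}$ are $\gamma(\psi,\ \chi+t\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $a$ does not depend on $z$,
\[
(\cL V)z=\cL(Vz)+2\dive_z(Va),\qquad(\cL W)z=\cL(Wz)+2a\nabla_zW .
\]
The first defect of $\mathbb LA$ is therefore
\[
\cL\psi-4\dive_z\big(\tr(Va)I-Va\big)-8W\widehat az
=\cL\psi-4\widehat a\,(\dive_z\widehat V+2Wz).
\]
The second is $\cL\dive_z\widehat V-4a\nabla_zW+2(\cL W)z=\cL\chi$.

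(ii) The first formula is the chain rule. The second defect equals
\[
F'(U)\chi+F''(U)\big(\widehat V\nabla_zU+2(\det V)z\big),
\]
and $(\det V)z=\widehat VVz$.

(iii) The first formula is immediate. The second defect, divided by $\gamma$, equals
\[
\dive_z\widehat V+t\nabla_zU-2t(\widehat V+tUI)z+2(W+t\tr V+t^2U)z=\chi+t\psi.\qedhere
\]
\end{proof}

A triple is \emph{admissible} if it is continuous, $U,V,W\ge0$, and $\psi_\zeta=\chi_\zeta=0$ in the sense of distributions. In that case $U$ is of class $C^1$ in $\zeta$, so rules (ii) and (iii) remain valid for $z=\zeta$. We call $U|_{\zeta=0}$ the \emph{base value} of the triple.

\begin{lemma}\label{reduction}
If $A$ is bounded and admissible, then $U\le U|_{\zeta=0}$, and for every $t>0$,
\begin{equation}\label{red}
\int_{\C^2}(t^2U+t\tr V+W)\,e^{-t|\zeta|^2}\dz=\pi^2\,U|_{\zeta=0}.
\end{equation}
If $A$ is also rapidly decaying, then \eqref{red} holds for $t=0$ as well.
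\end{lemma}

\begin{proof}
The first claim follows from $\la\nabla_\zeta U,\zeta\ra=-2\la V\zeta,\zeta\ra\le0$.

By Lemma \ref{rules}(iii), the triple $(U_t,V_t,W_t)=e^{-t|\zeta|^2}A^{(t)}$ is admissible. The left-hand side of \eqref{red} is $\int W_t\dz$, and its derivative in $t$ is
\[
\int_{\C^2}(\tr V_t-|\zeta|^2W_t)\dz=\frac12\int_{\C^2}\dive_\zeta(\widehat{V_t}\,\zeta)\dz=0 .
\]
Since $\int e^{-t|\zeta|^2}\dz=\pi^2/t^2$, letting $t\to\infty$ identifies the constant. The last claim follows by letting $t\to0$.
\end{proof}

\begin{lemma}\label{linear}
Let $\Sigma=(\Sigma_0,\Sigma_1,\Sigma_2)$ be a rapidly decaying admissible triple on $\Omega'$ with base value $h$. Define $\mathbb G\Sigma=(U,V,W)$ by
\[
W=\cG\Sigma_2,\qquad V=\cG(\Sigma_1+4W\widehat a),\qquad U=\cG(\Sigma_0+4\tr(aV)).
\]
Then $\mathbb L\mathbb G\Sigma=\Sigma$, and $\mathbb G\Sigma$ is rapidly decaying and admissible, with base value $G_\Omega h$.
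\end{lemma}

\begin{proof}
Positivity and decay follow from (G1) and (G2). By (G2), the $\zeta$-defects belong to $H^1_0(\Omega')$. By Lemma \ref{rules}(i), they solve $\cL\chi_\zeta=0$ and $\cL\psi_\zeta=4\widehat a\chi_\zeta$. Hence they vanish. Finally $\int W\dz=G_\Omega\int\Sigma_2\dz$, and we apply \eqref{red} with $t=0$ to both triples.
\end{proof}

\section{Proof of the main results}

\subsection{Central symmetry on fibred manifolds}
We prove Theorem \ref{thA} in six steps. Let $u$ solve $(\mathcal P)$. Since $u$ and $\Delta_gu$ belong to $L^2(M)$ and $M$ is complete, we have $u\in H^1_g(M)$. Put $\beta=(\lambda+\lambda_1(M))/2$, and fix a compact set $K\subset M$ such that
\begin{equation}\label{beta}
f'(u)\le\beta\quad\mbox{on }M\setminus K .
\end{equation}
The operator $-\Delta_g+\lambda-\beta$ is still coercive on $H^1_g(M)$.

\medskip
\noindent{\sc Step 1.} (\emph{Approximation})
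Choose smooth functions $f_j$ vanishing near $0$, such that $0\le f_j''\le f''$ and $f_j''\to f''$ locally uniformly on $(0,\infty)$. Then $f_j\le f$, $f_j'\le f'$, and $f_j\to f$ in $C^1_{\rm loc}([0,\infty))$.

The function $h_j=f_j(u)$ has compact support, and we may assume that $h_j\not\equiv0$. Take an exhaustion of $B$ by smooth domains $\Omega_j$ with ${\rm supp}\,h_j\subset\Omega_j\times\F^2$. Set
\[
\eps_j=1/j,\qquad u_j=G_{\Omega_j}h_j,\qquad r_j=h_j-e^{-\eps_j|x|^2}f_j(u_j),
\]
and extend $u_j$ by zero.

By the maximum principle $0\le u_j\le u$. Since $h_j\to f(u)$ in $L^2(M)$, we have $u_j\to u$ in $H^1_g(M)$. Consequently
\[
0\le r_j\in C_c^2(\Omega_j\times\F^2),\qquad r_j\not\equiv0,\qquad r_j\to0\ \mbox{ in }L^2(M).
\]
We claim that
\begin{equation}\label{delta}
\delta_j:=\Big|\int_Mr_j\,\la x,\nabla_xu_j\ra\dv\Big|\to0 .
\end{equation}

For $|t|\le1$ put $u^t(b,x)=u(b,e^tx)$. Then
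\[
(-\Delta_g+\lambda)(u^t-u)=f(u^t)-f(u)+(e^{-2t}-1)\dive_x(a\nabla_xu^t).
\]
The last term is $O(|t|)$ in $H^{-1}$. By \eqref{beta}, we have $|f(u^t)-f(u)|\le\beta|u^t-u|$ outside a compact set independent of $t$. On that set, $f(u^t)-f(u)=O(|t|)$ uniformly. Testing with $u^t-u$ gives $\|u^t-u\|_{H^1_g(M)}\le C|t|$.

It follows that $\|h_j^t-h_j\|_{L^2(M)}\le C|t|$, with $C$ independent of $j$. The corresponding equation for $u_j^t-u_j$ then gives $\|u_j^t-u_j\|_{H^1_g(M)}\le C|t|$. Thus $\la x,\nabla_xu_j\ra$ is bounded in $L^2(M)$, which proves \eqref{delta}.

\medskip
In Steps 2 and 3 we fix $j$ and a number $N\ge1$. We write
\[
\Omega=\Omega_j,\quad\eps=\eps_j,\quad r=r_j,\quad\gamma=e^{-\eps|y|^2},\quad s=r\,e^{-N|\zeta|^2}.
\]

\noindent{\sc Step 2.} (\emph{Extension}) {\it There is a rapidly decaying admissible triple $A$ on $\Omega'$, with base value $u_j$, such that}
\begin{equation}\label{fixed}
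A=\mathbb G\Sigma(A),\qquad \Sigma(A):=\gamma\,(f_j[A])^{(\eps)}+s\,(1,NI,N^2).
\end{equation}

For $R\ge1$, let $\mathcal C_R$ be the set of admissible triples with base value $u_j$ which satisfy $\tr V\le R^{1/2}$ and $W\le R$. It is a closed convex set of bounded continuous maps, and it contains $(u_j,0,0)$.

Let $A\in\mathcal C_R$. Since $f_j,f_j',f_j''\ge0$, Lemma \ref{rules} shows that $\Sigma=\Sigma(A)$ is admissible. It is rapidly decaying, and its base value is $e^{-\eps|x|^2}f_j(u_j)+r=h_j$. By Lemma \ref{linear}, the triple $(U',V',W')=\mathbb G\Sigma$ is admissible with base value $u_j$.

In the following estimates, $C$ is independent of $R$ and $A$. Formula \eqref{red}, applied to $\Sigma$ with $t=0$ and to $A$ with $t=\eps$, gives $[\Sigma_2]_1+[\Sigma_1]_1\le C$. Also $[\Sigma_2]_\infty\le CR$ and $[\Sigma_1]_\infty\le CR^{1/2}$. By interpolation and (G1),
\begin{gather*}
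[W']_\infty\le C[\Sigma_2]_3\le CR^{2/3},\qquad [W']_3\le C[\Sigma_2]_{3/2}\le CR^{1/3},\\
[V']_\infty\le C\big([\Sigma_1]_3+[W']_3\big)\le CR^{1/3}.
\end{gather*}
Hence, for large $R$, the continuous map $A\mapsto\mathbb G\Sigma(A)$ sends $\mathcal C_R$ into itself.

Its image is relatively compact. Indeed, it is locally equicontinuous by interior elliptic estimates, and uniformly small near $\partial\Omega'$ and at infinity by (G1) and (G2). Schauder's fixed point theorem yields \eqref{fixed}.

By elliptic regularity $A\in C^3(\Omega')$. Since $r\not\equiv0$, the strong maximum principle gives $W>0$, and then $V>0$, in $\Omega'$.

\medskip
\noindent{\sc Step 3.} (\emph{Energy inequality}) {\it Let $(\psi,\chi)$ be the $x$-defects of $A$, and let $c=V^{-1}\psi$. Then
\begin{equation}\label{energy}
\int_{\Omega'}W\,\la VDc,Dc\ra\le\pi^2\delta_j+\frac{C_j}N,
\end{equation}
where $C_j$ depends neither on $N$ nor on the choice of $A$.}

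Put $L_j=\cL-\gamma f_j'(U)$. Let $\xi=2x+\nabla_xr/(Nr)$ where $r>0$, and $\xi=0$ elsewhere. Since $0\le r\in C_c^2$, we have $|\nabla_xr|^2\le C_jr$. From \eqref{fixed} and Lemma \ref{rules} we obtain
\begin{align}
L_jV&\ge4W\widehat a+NsI,\label{eV}\\
L_jW&\ge\gamma\big(f_j''(U)\det V+\eps f_j'(U)\tr V\big)+N^2s,\label{eW}\\
L_j\psi&=4\widehat a\chi+Ns\,\xi,\label{epsi}\\
L_j\chi&=\gamma\big(f_j''(U)\widehat V+\eps f_j'(U)I\big)\psi+N^2s\,\xi.\label{echi}
\end{align}
By (G2), the fields $\psi$ and $\chi$ are rapidly decaying and belong to $H^1_0(\Omega')$.

We first regularize $V^{-1}$. Let $\varphi_1(b)>0$ be the first Dirichlet eigenfunction of $-\Delta_\mu$ on a smooth bounded domain containing $\overline\Omega$. Then $\cL\varphi_1>0$. The function $f_j'(U)$ has compact support in $\Omega'$, and $\tr V$ has a positive minimum on this support. By \eqref{eW}, the function $\Phi=\varphi_1+CW$ therefore satisfies $L_j\Phi\ge0$ for large $C$. For $\theta>0$ put
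\[
V_\theta=V+\theta\Phi I,\qquad c_\theta=V_\theta^{-1}\psi,\qquad\Psi_\theta=\la c_\theta,\psi\ra .
\]
Then $c_\theta$ is bounded, $\Psi_\theta\in H_0^1(\Omega')$, and $L_jV_\theta\ge L_jV$.

We have $D\Psi_\theta=2\la c_\theta,D\psi\ra-\la(DV_\theta)c_\theta,c_\theta\ra$ and $D\psi-(DV_\theta)c_\theta=V_\theta Dc_\theta$. Differentiating once more, and using \eqref{eV} and \eqref{epsi}, we find
\begin{align*}
L_j\Psi_\theta+2\la V_\theta Dc_\theta,Dc_\theta\ra
&=2\la c_\theta,L_j\psi\ra-\la(L_jV_\theta)c_\theta,c_\theta\ra\\
&\le8\la\widehat a\chi,c_\theta\ra-4W\la\widehat ac_\theta,c_\theta\ra+Ns\big(2\la\xi,c_\theta\ra-|c_\theta|^2\big).
\end{align*}
The last expression belongs to $L^2(\Omega')$. Completing squares shows that its product with $W$ is at most $4\la\widehat a\chi,\chi\ra+NsW|\xi|^2$.

We test the inequality with the compactly supported function $(W-t)_+$ and let $t\downarrow0$. We then use the symmetry of $L_j$ on $H^1_0(\Omega')$ and let $\theta\downarrow0$. With $\Psi=\la V^{-1}\psi,\psi\ra$, Fatou's lemma gives
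\begin{equation}\label{first}
\int_{\Omega'}\Psi\,L_jW+2\int_{\Omega'}W\la VDc,Dc\ra\le\int_{\Omega'}\big(4\la\widehat a\chi,\chi\ra+NsW|\xi|^2\big).
\end{equation}

Next we use the three relations
\[
(\det V)V^{-1}=\widehat V,\qquad(\tr V)V^{-1}\ge I,\qquad\Psi\ge2\la\psi,\xi\ra-\la V\xi,\xi\ra .
\]
Together with \eqref{eW} and \eqref{echi}, they imply
\[
\Psi\,L_jW\ge\la\psi,L_j\chi\ra+N^2s\,\la\psi-V\xi,\xi\ra .
\]
On the other hand, by \eqref{epsi},
\[
\int_{\Omega'}\la\psi,L_j\chi\ra=\int_{\Omega'}\la L_j\psi,\chi\ra=\int_{\Omega'}\big(4\la\widehat a\chi,\chi\ra+Ns\la\chi,\xi\ra\big).
\]
The terms containing $\la\widehat a\chi,\chi\ra$ thus cancel in \eqref{first}, and only the source remains:
\[
2\int_{\Omega'}W\la VDc,Dc\ra\le J:=\int_{\Omega'}s\,\big\la N(W\xi-\chi)+N^2(V\xi-\psi),\,\xi\big\ra .
\]

To evaluate $J$, note that the definitions of $\xi$, $\psi$ and $\chi$ give
\[
r\big(N(W\xi-\chi)+N^2(V\xi-\psi)\big)=(WI+NV)\nabla_xr-r\dive_x(N\widehat V+N^2UI).
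\]
Let $E(b,x)=\int_{\C^2}(WI+NV)e^{-N|\zeta|^2}\dz$. By \eqref{red} with $t=N$,
\[
\int_{\C^2}(N\widehat V+N^2UI)e^{-N|\zeta|^2}\dz=\pi^2u_jI-E .
\]
In particular $0\le E\le\pi^2u_jI$. Integrating in $\zeta$, and then by parts in $x$, we obtain
\begin{align*}
J={}&\int_M\big\la\dive_x(rE)-\pi^2r\nabla_xu_j,\,\xi\big\ra\dv\\
={}&-2\nu\int_Mr\tr E\dv-2\pi^2\int_Mr\la x,\nabla_xu_j\ra\dv\\
&+\frac1N\int_M\Big(\frac{\la E\nabla_xr,\nabla_xr\ra}r+\sum_i\big\la(\pi^2u_jI-E)e_i,\partial_{e_i}\nabla_xr\big\ra\Big)\dv ,
\end{align*}
where the quotient is taken to be zero on $\{r=0\}$. The first term is non-positive, and the second is at most $2\pi^2\delta_j$. The last integral is bounded in terms of $r$ and $\max u$ only. This proves \eqref{energy}.

\medskip
\noindent{\sc Step 4.} (\emph{Passage to the limit})
Choose $N_j\ge1$ with $C_j/N_j\to0$. Let $A_j=(U_j,V_j,W_j)$, $\psi_j$, $c_j$ and $\gamma_j$ be the corresponding objects. By \eqref{delta} and \eqref{energy},
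\begin{equation}\label{zero}
\int_{\Omega_j'}W_j\la V_jDc_j,Dc_j\ra\to0 .
\end{equation}

The functions $U_j$, $W_j$ and $\la V_j\omega,\omega\ra$, with $\omega\in\F^2$, are non-negative supersolutions of $\cL$. By \eqref{red} they are bounded in $L^1_{\rm loc}(M')$. By (S1), a subsequence of $A_j$ converges to a triple $(U,V,W)$ weakly in $W^{1,\ell}_{\rm loc}$, strongly in $L^1_{\rm loc}$, and almost everywhere.

The last term of $\Sigma(A_j)$ tends to zero in $L^1_{\rm loc}$, because its integral in $\zeta$ is at most $Cr_j$. With $L=\cL-f'(U)$, we obtain $0\le U\le u$ and
\begin{equation}\label{lim}
\nabla_\zeta U=-2V\zeta,\qquad\cL U=4\tr(aV)+f(U),\qquad LV=4W\widehat a .
\end{equation}
Formula \eqref{red} with $t/2$ in place of $t$ controls the tails in $\zeta$ uniformly in $j$. Hence, for every $t>0$,
\begin{equation}\label{redlim}
\int_{\C^2}(t^2U+t\tr V+W)e^{-t|\zeta|^2}\dz=\pi^2u\quad\mbox{a.e. on }M .
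\end{equation}

If $U\equiv0$, then \eqref{lim} gives $V\equiv0$ and $W\equiv0$, which contradicts \eqref{redlim}. Therefore, by (S2), on each compact set the functions $U_j$ are bounded below by a positive constant for large $j$.

\medskip
\noindent{\sc Step 5.} (\emph{The limit does not degenerate}) {\it We have $W\not\equiv0$.}

For $\varphi\in C^1_c(M')$ put $Q(\varphi)=\int\big(|D\varphi|^2+(\lambda-f'(U))\varphi^2\big)$. Testing \eqref{eW} with $\varphi^2/W_j$ and passing to the limit, we get
\begin{equation}\label{hardy}
Q(\varphi)\ge\limsup_{j\to\infty}\int\gamma_jf_j''(U_j)\,\frac{\det V_j}{W_j}\,\varphi^2\ge0 .
\end{equation}

Suppose that $W\equiv0$. Then $LV=0$, and $U,V$ are of class $C^2$ by \eqref{lim}. For $0\le\varphi\in C_c^\infty(M')$, inequality \eqref{eW} gives
\[
\int\gamma_jf_j''(U_j)(\det V_j)\,\varphi\le\int W_j\,\cL\varphi\to0 .
\]
Since $f''>0$, Fatou's lemma shows that $\det V\equiv0$.

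Choose a unit vector $\omega\in\F^2$ in the kernel of $V$ at one point. The strong maximum principle gives $\la V\omega,\omega\ra\equiv0$. After a unitary change of basis of $\F^2$, we may therefore write
\[
V=\diag(w,0),\qquad w\ge0,\qquad Lw=0 .
\]
By the first equation in \eqref{lim}, the functions $U$ and $w$ do not depend on $\zeta_2$. Formula \eqref{redlim} becomes
\begin{equation}\label{redone}
\int_\C(tU+w)e^{-t|\zeta_1|^2}\,{\rm d}\zeta_1=\pi u,\qquad\mbox{whence}\qquad\int_\C w\,{\rm d}\zeta_1\le\pi u .
\end{equation}

\smallskip
{\sc Claim 1.} {\it $w>0$.}
Otherwise $w\equiv0$. Then $U$ is independent of $\zeta$, and $U=u$ by \eqref{redone}. Insert $\varphi=\eta(b,x)\vartheta(\zeta/R)$ into \eqref{hardy} and let $R\to\infty$. This gives
\[
\int_M\big(|\nabla_g\eta|^2+(\lambda-f'(u))\eta^2\big)\dv\ge0
\]
for all $\eta\in C_c^1(M)$, hence for all $\eta\in H^1_g(M)$. For $\eta=u$ the left-hand side equals $\int_Mu\,(f(u)-uf'(u))\dv$. This is negative by $(f)$, a contradiction.

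\smallskip
{\sc Claim 2.} {\it $w\in L^2(M\times\C)$.}
Local estimates for $Lw=0$ are uniform under translations in $\zeta_1$. Together with \eqref{redone}, they show that $w$ is bounded and integrable on $K\times\C$. Thus $h=\mathbf 1_Kf'(U)w$ belongs to $L^2(M\times\C)$, and so does $\overline w=(\cL-\beta)^{-1}h\ge0$. Here $\cL$ acts on functions independent of $\zeta_2$.

Since $U\le u$, relation \eqref{beta} gives $(\cL-\beta)w\le h$. By Kato's inequality, $(\cL-\beta)(w-\overline w)_+\le0$. Hence the function $Z=\int_\C(w-\overline w)_+\,{\rm d}\zeta_1$ satisfies
\[
0\le Z\le\pi u,\qquad(-\Delta_g+\lambda-\beta)Z\le0
\]
in the sense of distributions. A bounded subsolution belongs to $H^1_{\rm loc}$. Testing with $\eta^2Z$, where $\eta\in C_c^1(M)$, yields
\[
\beta\int_M\eta^2Z^2\dv\le\int_MZ^2|\nabla_g\eta|^2\dv .
\]
As $M$ is complete and $Z\in L^2(M)$, we conclude that $Z=0$. Thus $w\le\overline w$, which proves the claim.

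\smallskip
We now derive a contradiction. Fix a ball $O\subset M\times\C$. Tile the $\zeta_2$-plane by unit squares indexed by $k\in\mathbb Z^2$, and let $O_k$ be the product of $O$ with the $k$-th open square. Below, $\kappa$ denotes positive constants independent of $j$ and $k$. The estimates hold for $j$ large, depending on $k$.

The integrals of $U$ and $w$ over $O_k$ are positive and independent of $k$. By (S2), we have $U_j\ge\kappa$ and $\tr V_j\ge\kappa$ on $O_k$, and hence also $\gamma_jf_j''(U_j)\ge\kappa$ there. By (S2) and \eqref{eV},
\[
V_j\ge\kappa\Big(\int_{O_k}W_j\Big)I,\qquad\mbox{so}\qquad\det V_j\ge\kappa\int_{O_k}W_j\quad\mbox{on }O_k .
\]
Since $\int_{O_k}W_j\int_{O_k}W_j^{-1}\ge|O_k|^2$, inequality \eqref{hardy} gives
\begin{equation}\label{gap}
Q(\varphi)\ge\kappa\sum_k\inf_{O_k}\varphi^2\qquad\mbox{for all }\varphi\in C^1_c(M').
\end{equation}

Let $\eta\in C^1_c(M\times\C)$ equal $1$ on $O$. Fix $\vartheta\in C_c^1(\C)$ equal to $1$ on the unit disc, and take $\varphi=w\,\eta\,\vartheta(\zeta_2/R)$. Since $Lw=0$,
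\[
Q(\varphi)=\int w^2\big|D\big(\eta\,\vartheta(\zeta_2/R)\big)\big|^2=R^2\|\vartheta\|_{L^2(\C)}^2\int_{M\times\C}w^2|D\eta|^2+O(R).
\]
By Claim 1, the right-hand side of \eqref{gap} is at least $\kappa R^2$ for large $R$. Hence $\int_{M\times\C}w^2|D\eta|^2\ge\kappa$, with $\kappa$ independent of $\eta$. However, the metric $g+a_{11}^{-1}|{\rm d}\zeta_1|^2$ is complete, so $\sup|D\eta|$ can be made arbitrarily small. This contradicts Claim 2 and completes Step 5.

\medskip
\noindent{\sc Step 6.} (\emph{Conclusion})
Let $O\Subset M'$ be a smooth domain with $\int_OW>0$. By (S2) and \eqref{eV}, we have $W_j\ge\kappa$ and $V_j\ge\kappa I$ on $O$ for large $j$. Thus $Dc_j\to0$ in $L^2(O)$ by \eqref{zero}.

The fields $\psi_j=\nabla_xU_j+2V_jx$ converge weakly in $L^\ell(O)$, so $c_j=V_j^{-1}\psi_j$ is bounded in $L^1(O)$. By the Poincar\'e inequality, a subsequence of $c_j$ converges almost everywhere on $O$ to a constant $2x_0\in\F^2$. Passing to the limit in $\psi_j=V_jc_j$, we obtain
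\begin{equation}\label{centre}
\nabla_xU=-2V(x-x_0).
\end{equation}
Since $V$ is invertible, $x_0$ does not change when $O$ is enlarged. Hence \eqref{centre} holds on $M'$. After a translation we may assume that $x_0=0$.

Let $\Pi:\C^2\to\F^2$ be the orthogonal projection. It commutes with every matrix in $\mathsf H$. By \eqref{lim} and \eqref{centre},
\[
\la\nabla_xU,\Pi\zeta\ra-\la\nabla_\zeta U,x\ra=-2\la Vx,\zeta\ra+2\la V\zeta,x\ra=0 .
\]
So $U$ is invariant under the rotations generated by $\dot x=\Pi\zeta$, $\dot\zeta=-x$. At time $\pi$ this flow is the map
\[
\iota(b,x,\zeta)=(b,-x,\zeta-2\Pi\zeta).
\]

Differentiating $U\circ\iota=U$ and using \eqref{lim} and \eqref{centre}, we see that $V\circ\iota-V$ annihilates both $x$ and $\zeta$. These vectors span $\C^2$ almost everywhere, so $V\circ\iota=V$. Since $\iota$ preserves $\cL$, the last equation in \eqref{lim} gives $W\circ\iota=W$. Finally, \eqref{redlim} yields $u(b,-x)=u(b,x)$. This proves Theorem \ref{thA}. \hfill$\square$

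\subsection{Positive definite matrices}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $B$ be the set of positive definite matrices in $\mathsf H$. Each $X\in{\rm P}(3,\F)_1$ can be written in exactly one way as
\[
X=n_x\begin{pmatrix}b&0\\0&1/\det b\end{pmatrix}n_x^*,\qquad
n_x=\begin{pmatrix}I&x\\0&1\end{pmatrix},\qquad(b,x)\in B\times\F^2 .
\]
In these coordinates
\[
g=\tr(b^{-1}{\rm d}b\,b^{-1}{\rm d}b)+({\rm d}\log\det b)^2+\frac2{\det b}\la b^{-1}{\rm d}x,{\rm d}x\ra .
\]
Thus $\boldsymbol{(M_\F)}$ holds with $a(b)=\frac12(\det b)\,b$. The map $x\mapsto2x_0-x$ is induced by the element $n_{2x_0}\diag(-1,-1,1)$ of $SL(3,\F)$, which acts as $-I$ on the plane $\F^2\times\{0\}$.

Let $G_u\subset SL(3,\F)$ be the stabilizer of $u$. We apply Theorem \ref{thA} to the solutions $X\mapsto u(\sigma X\sigma^*)$, for all $\sigma\in SL(3,\F)$. It follows that, for every two-dimensional subspace $P\subset\F^3$, the group $G_u$ contains an element $\sigma_P$ which acts as $-I$ on $P$.

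The group $G_u$ is closed and preserves the non-empty compact set on which $u$ is maximal. Hence it is compact, and by Cartan's theorem it fixes a point $X_0$. We may assume that $X_0=I$, so that $G_u\subset G_I$, where $G_I$ is $SO(3)$ or $SU(3)$.

Being unitary with determinant one, $\sigma_P$ is the identity on $P^\perp$. The elements $\sigma_P$ therefore form a non-central conjugacy class of $G_I$. Every proper closed normal subgroup of $G_I$ is central, so $G_u=G_I$. Finally, $G_I$ has only one fixed point, by Schur's lemma.
\end{proof}

\subsection{Power nonlinearities and Schr\"odinger--Maxwell systems}

\begin{proof}[Proof of Theorem \ref{thC}]
(i) On a homogeneous manifold, the infimum of \eqref{quot} is attained whenever $\lambda>-\lambda_1(M)$ and $1<p<\frac{n+2}{n-2}$; see Christianson, Marzuola, Metcalfe and Taylor \cite{CMMT}. If $u$ is a minimizer, so is $|u|$. By Remark \ref{rem1}(b), a multiple of $|u|$ solves $(\mathcal P)$. In particular $u$ does not change sign, and Theorem \ref{thB} applies.

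(ii) Suppose that $u$ solves $(\mathcal P)$. By Theorem \ref{thB}, we may assume that $u$ is $G_I$-invariant. Let $\rho=d_g(I,\cdot)$ and $\Theta=\Delta_g(\rho^2/2)$. At a matrix with eigenvalues $e^{2t_1},e^{2t_2},e^{2t_3}$, the formula for the radial part of the Laplacian \cite[Chapter II, \S3]{Hel} gives
\[
\Theta=2+\nu\sum_{i<k}(t_i-t_k)\coth(t_i-t_k).
\]
Hence $\Theta>2+3\nu=n$ away from $I$, and $\nabla_g\Theta$ is bounded.

Up to a positive factor, that radial part is the sum of the flat Laplacian on the plane $t_1+t_2+t_3=0$ and the operator
\[
\nu\sum_{i<k}\coth(t_i-t_k)(\partial_{t_i}-\partial_{t_k}).
\]
Both are non-negative on convex symmetric functions of $(t_1,t_2,t_3)$. Therefore $\Delta_g\Theta\ge0$.

By invariance, $\nabla_gu$ is tangent at each point to a flat through $I$. Along such a flat, the Hessian of $\rho^2/2$ equals $g$.

Testing the equation with $e^{2\theta\min(\rho,m)}u$, using \eqref{beta} and letting $m\to\infty$, we see that $e^{\theta\rho}u\in H^1_g(M)$ for small $\theta>0$. We may thus multiply the equation by $\la\nabla_g(\rho^2/2),\nabla_gu\ra+\Theta u/(p+1)$ and integrate by parts. The result is
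\[
\int_M|\nabla_gu|^2\dv=\Big(\frac12-\frac1{p+1}\Big)\int_M\Theta\,(|\nabla_gu|^2+\lambda u^2)\dv+\frac1{2(p+1)}\int_Mu^2\Delta_g\Theta\dv .
\]
Since $\frac12-\frac1{p+1}\ge\frac1n$ and $\lambda\ge0$, the right-hand side is strictly larger than the left-hand side, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Let $(u,\phi)$ be a positive solution, and put $Tv=(-\Delta_g+1)^{-1}(uv)$. Since $3<2^*=10/3$, the operator $T$ is compact and self-adjoint on $H^1_g(M)$, with quadratic form $\int_Muv^2\dv$. The system reads
\[
\phi=qTu,\qquad(eq\,T^2-T+1)u=0 .
\]
If $eq>1/4$, the polynomial $eq\,\tau^2-\tau+1$ is positive on $\R$. Then $u=0$, which proves (i).

If $eq\le1/4$, this polynomial has roots $0<\tau_-\le1/(2eq)\le\tau_+$. We claim that $Tu=\tau_-u$ in cases (ii) and (iii). In case (ii) we have $(T-\tau_-)^2u=0$, and the claim follows from self-adjointness.

In case (iii), the function $v=\tau_+u-Tu$ satisfies $Tv=\tau_-v$. It is positive, because $2e\phi\le u$. The largest eigenvalue of $T$ has a non-negative eigenfunction $v_0$, and $\int_Muvv_0\dv>0$. So this eigenvalue equals $\tau_-$. Hence $T-\tau_+$ is injective, and the claim follows again.

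The identity $Tu=\tau_-u$ means that $\phi=q\tau_-u$ and that $u_0=u/\tau_-$ solves $-\Delta_gu_0+u_0=u_0^2$. By Remark \ref{rem1}(b) and Theorem \ref{thB}, both $u$ and $\phi$ are $G_{X_0}$-invariant for some $X_0$.

Conversely, a positive solution $u_0$ of the last equation exists by Theorem \ref{thC}(i). The pair $(\tau_-u_0,\,q\tau_-^2u_0)$ then solves $(\mathcal{SM})$ and satisfies $2e\phi\le u$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADG} L. Almeida, L. Damascelli, Y. Ge, \emph{A few symmetry results for nonlinear elliptic PDE on noncompact manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 313--342.
\bibitem{CMMT} H. Christianson, J. Marzuola, J. Metcalfe, M. Taylor, \emph{Nonlinear bound states on weakly homogeneous spaces}, Comm. Partial Differential Equations 39 (2014), 34--97.
\bibitem{FK} Cs. Farkas, A. Krist\'aly, \emph{Schr\"odinger--Maxwell systems on Hadamard manifolds}, arXiv:1602.03704.
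\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in: Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{He} E. Heintze, \emph{On homogeneous manifolds of negative curvature}, Math. Ann. 211 (1974), 23--34.
\bibitem{Hel} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{Iw} N. Iwahori, \emph{On discrete reflection groups on symmetric Riemannian manifolds}, in: Proc. U.S.--Japan Seminar in Differential Geometry (Kyoto, 1965), 1966, 57--62.
\bibitem{Ka} D. Kalaj, \emph{The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type}, arXiv:2607.20055.
\bibitem{KP} S. Kumaresan, J. Prajapat, \emph{Analogue of Gidas--Ni--Nirenberg result in hyperbolic space and sphere}, Rend. Istit. Mat. Univ. Trieste 30 (1998), 107--112.
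\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.
\bibitem{LZ} Y. Liao, N. Zhou, \emph{Global classification and asymptotics for the CR Yamabe equation with an isolated singularity}, arXiv:2612.26787.
\bibitem{LTZZ} Z. Lv, Z. Tang, B. Zhang, Y. Zhang, \emph{Uniqueness and nondegeneracy of ground states on high-dimensional Heisenberg groups}, arXiv:2612.28836.
\bibitem{MS} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.
\bibitem{MMPR} W. H. Meeks III, P. Mira, J. P\'erez, A. Ros, \emph{Constant mean curvature spheres in homogeneous three-manifolds}, Invent. Math. 224 (2021), 147--244.
\bibitem{PS} G. Parisi, N. Sourlas, \emph{Random magnetic fields, supersymmetry, and negative dimensions}, Phys. Rev. Lett. 43 (1979), 744--745.
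\bibitem{XY} M. Xu, H. Yang, \emph{Isolated singularities of the CR Yamabe equation on the Heisenberg group II}, arXiv:2612.32904.
\end{thebibliography}

\end{document}
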